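\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbf{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Samplings and zero-one laws]{Samplings and zero-one laws.
Homogeneous structures and the Urysohn sphere.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruckman asked when the theory of a Fra\"iss\'e limit is the almost sure
theory of a natural sequence of random finite structures. We study the
question for samples taken from a fixed limit object, using ultraproducts and measure
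valued kernels similar to those of Elek. In the countably categorical
case such a theory has to be supersimple of rank one. In particular, the
theory of a Henson graph is not the almost sure theory of any graphon.
We give the complete answer for binary homogeneous structures and for free
amalgamation classes of hypergraphs given by forbidden subgraphs. For the
tetrahedron-free hypergraph it is positive. We also show that the theory
of the Urysohn sphere is the almost sure theory of the samples of a metric
measure space, and determine, up to equivalence of measures, all quantum
metric measure spaces with this property.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and preliminaries}
\subsection{Generic theories and zero-one laws}
By a {\it generic theory} we mean a complete, countably categorical theory
with infinite models and quantifier elimination, in a countable relational
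language. The basic example is the theory of an infinite Fra\"iss\'e limit
in a finite language. A generic theory is axiomatized by universal
sentences and one-point extension axioms, it has finitely many $n$-types
for each $n$, and all its models are $\aleph_0$-saturated.

By the classical zero-one law \cite{Fa}, every sentence true in the Rado
graph holds in almost all finite graphs. For other Fra\"iss\'e limits the
uniform measure often gives the wrong theory. Almost all triangle-free
graphs are bipartite, and in almost all finite metric spaces of diameter at
most one no distance is much below $1/2$ \cite{KMPS}. Kruckman
\cite[Question 1.2]{Kr} asked when the theory of a Fra\"iss\'e limit is
the almost sure theory of {\it some} natural sequence of measures. He proved
that disjoint $n$-amalgamation for all $n$ is sufficient, and suggested
that probabilistic arguments for such theories tend to rest on this
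condition.

\subsection{Samplings}
The word ``natural'' is left undefined in \cite{Kr}. We take it to mean
that the measures are invariant under relabelling, consistent under
restriction, and independent on disjoint sets. By the
Aldous--Hoover--Kallenberg theorem \cite[Chapter 7]{Ka} (see \cite{ESZ} for
the approach by ultraproducts) such measures have the following form, which
will be our definition.

Let $\xi_S$ be independent uniform variables in $[0,1]$, indexed by the
nonempty finite sets $S\subset\N$, and put $\xi[B]=(\xi_S)_{S\subseteq B}$.
A {\it sampling} is a random structure $M_\infty$ on $\N$ in which the
quantifier-free type of every $r$-tuple $(i_1,\dots,i_r)$ of distinct points
is the same Borel function of $\xi[\{i_1,\dots,i_r\}]$, the variables being
indexed by the subsets of $[r]$. Let $M_n$ be the structure induced on
$[n]$. The random graphs of graphons are samplings, and so are the measures
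constructed by Kruckman under disjoint $n$-amalgamation.

We say that a sampling {\it generates} $T$ if $\PP(M_n\models\varphi)\to1$
for all $\varphi\in T$. It {\it strongly generates} $T$ if, with probability
one, each $\varphi\in T$ holds in $M_n$ for all large $n$.

This is much more than $M_\infty\models T$. Samplings for which $M_\infty$
is a Henson graph were found by Petrov and Vershik \cite{PV}. Ackerman,
Freer and Patel \cite{AFP} did the same for all countable structures with
trivial definable closure. These theorems give no control of the time one
has to wait for a required extension. Generation is also more than the
existence of finite models of the axioms, since one random sequence has to
work at all large sizes.

\subsection{Discrete structures}
A formula $\psi(x,c)$ {\it divides} over $\emptyset$ if
$\{\psi(x,c_i)\}_{i\geq1}$ is inconsistent for some indiscernible sequence
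with $c_1=c$. For simple theories and their ranks see \cite{TZ}.

\begin{theorem}\label{simple}
Suppose that a generic theory $T$ is generated by a sampling. Then no
formula $\psi(x,c)$ in one variable with infinitely many solutions divides
over $\emptyset$. Hence $T$ is supersimple of $SU$-rank one.
\end{theorem}

Kim and Pillay \cite{KP} conjectured that countably categorical
pseudofinite theories are simple. This is false \cite{Kr}.
Theorem \ref{simple} shows that their conclusion holds for generic theories
whose finite models come from a single sampling.

\begin{example}
An equivalence relation with infinitely many classes, all infinite, is
pseudofinite, and it is $M_\infty$ for a suitable sampling. Still, no
sampling generates its theory, since $E(x,c)$ divides. No sampling generates
the theory of the integer valued Urysohn space of diameter $D\geq3$ either,
since $d(x,c)=1$ divides.
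\end{example}

In a {\it block model} the points are put independently into finitely many
classes. Then the types of the pairs are chosen independently, with laws
depending only on the classes of the two points.

\begin{theorem}\label{binary}
A generic theory in a finite language of arity at most two is generated by
a sampling if and only if it is strongly generated by a block model.
\end{theorem}

In higher arity there are other examples. Let $r\geq2$ and let $\cF$ be a
family of finite $r$-uniform hypergraphs, each on more than $r$ vertices,
none of which contains a copy of another. Copies are not required to be
induced. Suppose that in each member any two vertices lie in a common edge.
Then the finite $\cF$-free hypergraphs have free amalgamation. Let $T_\cF$
be the theory of their Fra\"iss\'e limit.

\begin{theorem}\label{hyper}
The theory $T_\cF$ is generated by a sampling if and only if in each member
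of $\cF$ any three vertices lie in a common edge. In this case it is
strongly generated by a sampling.
\end{theorem}

This is the condition that appears in Conant's study of simplicity for
free amalgamation \cite{Co}. For $s>r$, the generic $K^{(r)}_s$-free
hypergraph thus has a zero-one law by sampling exactly if $r\geq3$. The
negative part makes no claim about Cherlin's question \cite{Ch} on finite
models of the axioms of the Henson graphs.

\begin{example}
The tetrahedron-free $3$-uniform hypergraph is covered by Theorem
\ref{hyper}, although no countably categorical expansion of it has disjoint
$4$-amalgamation. Indeed, enumerate the vertices and colour the increasing
pairs by their types in the expansion. Every finite ordered
tetrahedron-free hypergraph embeds in an order preserving way. So by the
Ne\v set\v ril--R\"odl theorem \cite{NR} there is an edge whose three pairs
have the same colour. An amalgam of four copies of its type would be a
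tetrahedron. (Compare \cite[Proposition 4.4]{Kr}.) Thus the criterion of
Kruskman type given in \cite{Kr} is not necessary, even up to expansions.
\end{example}

\subsection{Quantum metric spaces and the Urysohn sphere}
All our metric spaces have diameter at most one. A {\it qmm-space}
\cite{El} is a standard probability space $(X,\mu)$ with a symmetric Borel
kernel $d^*$ whose values are probability measures on $[0,1]$. It is
required that $d^*(x,x)=\delta_0$, and that for almost every triple,
independent lengths drawn from the three measures satisfy the triangle
inequality almost surely. To sample it, take independent $\mu$-random points
$x_i$ and then independent distances $d(i,j)$ with laws $d^*(x_i,x_j)$. Let
$X_n$ be the space on $[n]$, with points at distance zero identified. Elek
proved that qmm-spaces represent all the points of Gromov's sampling
compactification of the metric measure spaces \cite{Gro}.

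Let $\U$ be the Urysohn sphere. We say that $X_n$ converges
{\it elementarily} to $\U$ if $\sigma(X_n)\to\sigma(\U)$ for every sentence
$\sigma$ of continuous logic \cite{BBHU}. Vershik \cite{Ve} constructed
random countable metric spaces whose completion is the Urysohn space.
Goldbring and Hart \cite{GH} announced a zero-one law for finite metric
spaces with the theory of $\U$ as its limit. The argument had a gap, as
explained in \cite{GHK}, where it is shown that the uniform measure has a
different almost sure theory. The theory of $\U$ is far from simple
\cite{CT}, so Theorem \ref{simple} suggests that no sampling can work.
The opposite is true.

\begin{theorem}\label{urysohn}
For a qmm-space $(X,\mu,d^*)$ the following are equivalent.
\begin{itemize}
\item[(a)] For some probability measure $\nu$ equivalent to $\mu$, the
samples of $(X,\nu,d^*)$ converge elementarily to $\U$ with probability one.
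\item[(b)] For some such $\nu$, $\sigma(X_n)\to\sigma(\U)$ in probability
for every sentence $\sigma$.
\item[(c)] There is a measurable map $\pi:X\to\U$ such that $\pi_*\mu$ has
full support and $d^*(x,y)=\delta_{d(\pi x,\pi y)}$ almost everywhere.
\end{itemize}
In (a) one can choose $\nu$ arbitrarily close to $\mu$ in total variation.
\end{theorem}

In particular, $\U$ carries a probability measure whose samples obey a
zero-one law with the theory of $\U$ as its limit. The change of measure
cannot be omitted (Example \ref{outlier}).

\subsection{The method}
In \cite{El} the distance is conditioned on the product
of the $\sigma$-algebras of its two endpoints. This gives a measure valued
kernel on a separable space, which can be compared with the ultralimit of
the samples. We use a similar kernel for types instead of distances. After identifying
types which can be substituted for each other, the kernel becomes
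deterministic and defines a metric measure space, as the neighbourhood
distance does for graphons \cite{LSZ}. An ultralimit of pairs of samples
shows that this space is finite. Theorems \ref{simple} and \ref{binary}
follow from this. A related description of rank one sets in binary simple
structures, without samplings, is due to Ahlman and Koponen \cite{AK}.

For the positive results we let rare points appear so slowly that common
points can serve as their witnesses. In Theorem \ref{hyper} a witness
records only a few bits of the other points and the positions of these
bits, a device reminiscent of \cite{CV}. In Theorem \ref{urysohn} we turn
the one-point extensions of Kat\v etov \cite{Kat} into contractions and
take their attractors, as in \cite{Hu}. The samples then follow a growing
compact set, as Gaussian samples do \cite{Go}.

\section{On rare tuples}
Tuples will have distinct entries until the end of Section \ref{sechyper}.
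In the first two lemmas $T$ is a generic theory generated by the sampling
$M_\infty$.

\begin{lemma}\label{model}
With probability one $M_\infty\models T$. If $A$ is a finite subset of a
model of $T$ and $x\notin A$, then $\tp(x/A)$ has infinitely many
realizations.
\end{lemma}
\proof
Almost surely, each universal axiom and each extension axiom holds in $M_n$
for infinitely many $n$. So it holds in the union. Given $\xi[A]$, the types
over $A$ of the points outside $A$ are independent and identically
distributed in a finite set. Hence every type which occurs does so
infinitely often. \qed

\vskip 0.2in
\noindent
The next lemma says that the axioms already hold when a rare kind of tuple
first appears. Let $B=[h]$, $h\geq0$. Let $\eta$ be a random variable
independent of $(\xi_S)_{S\not\subseteq B}$, and let $\zeta,\zeta'$ be
functions of $\eta$, both having the law of $\xi[B]$. Using $\zeta$ or
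$\zeta'$ in place of $\xi[B]$ we obtain two copies $M_\infty,M'_\infty$ of
the sampling. Suppose that some of the $r$-tuples $x$ outside $B$ are
{\it marked}, by a fixed Borel rule depending on $\eta$ and on the $\xi_S$
with $S\subseteq B\cup x$, $S\not\subseteq B$. Let $p(\eta)$ be the
conditional probability that a given tuple is marked.

\begin{lemma}\label{rare}
For all $h,r$, $\alpha>0$ and $\varphi\in T$ there is an $\e>0$ with the
following property. If $\PP(0<p(\eta)<\e)\geq\alpha$, then for some $n$, with
positive probability,
\begin{itemize}
\item both $M_{h+n}$ and $M'_{h+n}$ satisfy $\varphi$,
\item $[h+n]$ contains a marked tuple, but no two disjoint ones.
\end{itemize}
\end{lemma}
\proof
Let $P_n=P_n(\eta)$ be the conditional probability that a given $n$-set
outside $B$ contains a marked tuple. Given $\eta$, the marks on disjoint
sets are independent. So $P_n\to1$ if $p>0$. Also, $P_n\leq n^rp$.

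If $n\geq2r$, a random half of a $2n$-set contains a given $r$-tuple with
probability at least $4^{-r}$. Hence $P_{2n}\leq4^rP_n$. Given two disjoint
tuples, a random colouring of the points makes the first red and the second
blue with probability $4^{-r}$. Hence the conditional probability that an
$n$-set contains two disjoint marked tuples is at most $4^rP_n^2$.

Put $c=16^{-r}/2$ and $n_0=(c/\e)^{1/r}$. We choose $\e$ so small that
$n_0>\max(4r,2/\alpha)$. If $0<p<\e$, let $N(\eta)$ be the least power of
two with $P_N\geq c$. Then $N\geq n_0$ and $P_N\leq4^rc=4^{-r}/2$. Therefore
the second assertion holds for $n=N$ with conditional probability at least
$$P_N-4^rP_N^2\geq c/2\,.$$
The sum of $1/n$ over the powers of two $n\geq n_0$ is less than $\alpha$.
So for some $n\geq n_0$ the event $Z=\{0<p<\e,\ N=n\}$ has probability at
least $1/n$.

It remains to see that conditioning on $Z$ does little harm to $\varphi$.
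For $h=0$ it has no effect on the two structures. Let $h\geq1$ and let $D$
be the event $M_{h+n}\not\models\varphi$. Given $Z$, the variable $\zeta$ has
a density $g\leq n$. Take at least $n/h$ disjoint $h$-sets
$B'\subset[h+n]$ and let $\bar g$ be the average of the independent variables
$g(\xi[B'])$. Then $\EE\bar g^2\leq1+h$. Since $D$ is invariant under
relabelling,
$$\PP(D\mid Z)=\EE\bigl(g(\xi[B])1_D\bigr)=\EE(\bar g1_D)
\leq\sqrt{(1+h)\PP(D)}\,.$$
For small $\e$ this is less than $c/4$, whatever $n\geq n_0$ is. The same
holds for $M'_{h+n}$, and the lemma follows. \qed

\vskip 0.2in
\noindent
For the constructions we shall need the following simple observation.

\begin{lemma}\label{levels}
Let $0<\delta<1$, $m_0\geq0$, and let a positive integer $n(m,p)$ be given
for all $m>m_0$ and $0<p<1$. There is a positive probability vector
$(p_m)_{m\geq m_0}$ with $p_{m_0}\geq1-\delta$, and there are increasing
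integers $n_m\geq n(m,p_m)$, $m>m_0$, with the following property. If
independent levels are drawn from $(p_m)$, then almost surely, for all large
$m$, the first $n_m$ levels are at most $m$.
\end{lemma}
\proof
Put $p_{m_0+1}=\delta/2$. Having chosen $p_m$, choose $n_m$ and put
$p_{m+1}=2^{-m-1}p_m/n_m$. Give the remaining mass to $m_0$. Then
$n_m\sum_{j>m}p_j\leq2^{-m}$, and the Borel--Cantelli Lemma applies. \qed

\section{Types as quantum distances}
In this section $T$ is a generic theory generated by a sampling. We
consider triples $(a,b,x)$, where $a$ is a possibly empty tuple, $b$ is a
nonempty tuple, $x$ is a point, and the three are disjoint. The lengths of
$a$ and $b$ are fixed. Let $Q$ be the finite set of types of such triples.
We think of $\tp(a,b,x)$ as the distance between $b$ and $x$ over $a$.

\subsection{Substitution}
For $q,q'\in Q$ write $q\preceq q'$ if the following holds in the models
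of $T$. Whenever $\tp(a,b,x)=q$ and $C$ is a finite set disjoint from
$a,b,x$, there is a point $x'$ with
$$\tp(a,b,x')=q'\,,\qquad\tp(x'/aC)=\tp(x/aC)\,.$$
By $\aleph_0$-saturation it is enough to check this for one realization of
$q$ in one model, and all $C$ in that model. The relation $\preceq$ is
reflexive and transitive. Let $q\sim q'$ mean $q\preceq q'\preceq q$, and let
$\kappa(a,b,x)$ be the $\sim$-class of $\tp(a,b,x)$. Its value is determined
by finitely many quantifier-free formulas.

\begin{lemma}\label{rigid}
Let $V,V'$ be models of $T$ on the same set which induce the same structure
on the complement of $b$. If $\kappa_V(a,b,x)=\kappa_{V'}(a,b,x)$ for all but
finitely many $x$, then this holds for all $x$.
\end{lemma}
\proof
Fix $x$ and let $q=\tp_V(a,b,x)$, $q'=\tp_{V'}(a,b,x)$. Let $C$ be finite and
disjoint from $a,b,x$. By Lemma \ref{model}, the type $\tp_{V'}(x/abC)$ is
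realized in $V'$ by a point $y$ which is not exceptional. Thus
$\tp_V(a,b,y)\sim q'$. The two models agree outside $b$, so by quantifier
elimination $\tp_V(y/aC)=\tp_V(x/aC)$. Apply $\tp_V(a,b,y)\preceq q'$ in $V$.
We get a point $x'$ with $\tp_V(a,b,x')=q'$ and $\tp_V(x'/aC)=\tp_V(x/aC)$.
Hence $q\preceq q'$, and by symmetry $q'\preceq q$. \qed

\subsection{The kernel}
Now let $(a,b,x)$ be a triple in $\N$. Put $s=\xi[a]$. Let $u_b$ be the
family of the $\xi_S$ with $S\subseteq a\cup b$, $S\not\subseteq a$, and let
$v_x$ be the family of the $\xi_S$ with $x\in S\subseteq a\cup\{x\}$. The
conditional law of $\kappa(a,b,x)$ given $(s,u_b,v_x)$ is a measure valued
kernel, the analogue of $d^*$. Its values are in fact point measures.

\begin{lemma}\label{dirac}
There is a Borel function $\Phi$ such that
$\kappa(a,b,x)=\Phi(s,u_b,v_x)$ almost surely.
\end{lemma}
\proof
The remaining variables in $\xi[a\cup b\cup\{x\}]$ are those for which $S$
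contains $x$ and meets $b$. Resample them independently. Almost surely we
get two models of $T$ which agree outside $b$ and also outside $x$. By Lemma
\ref{rigid}, the value of $\kappa(a,b,x)$ is the same in both. So its
conditional law is a point measure. \qed

\vskip 0.2in
\noindent
Let $Y$ be the space of measurable $(Q/\!\sim)$-valued functions of $v$,
modulo null sets. The distance of two functions is the probability that
they differ. This is a complete separable metric space. We call
$\Phi(s,u_b,\cdot)\in Y$ the {\it profile} of $b$, and denote its conditional
law given $s$ by $\mu_s$.

In a model of $T$, call $b$ and $b'$ {\it twins over} $a$ if
$\kappa(a,b,x)=\kappa(a,b',x)$ for all $x$ outside $a,b,b'$. This relation is
definable, hence given by a quantifier-free formula. The variables $v_x$ of
these points $x$ are independent of each other and of $(s,u_b,u_{b'})$. So,
almost surely, two tuples of $M_\infty$ are twins over $a$ if and only if
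they have the same profile.

\subsection{Ultralimits of pairs of samples}
\begin{proposition}\label{finite}
For almost every $s$ the measure $\mu_s$ has finite support. Consequently,
in every model of $T$ and for every $a$, being twins over $a$ is an
equivalence relation with finitely many classes.
\end{proposition}
\proof
First we show that $\mu_s$ is purely atomic. Suppose that with probability
$\alpha>0$ the profile of $b$ is not an atom of $\mu_s$. Given $\e>0$, divide
the separable space $Y$ into countably many Borel sets of diameter less than
$\e$. Let $u'$ be a conditionally independent copy of $u=u_b$, given $s$ and
the part containing the profile. Then $(s,u')$ has the same law as $(s,u)$.
With probability at least $\alpha$, the distance of the two profiles is
strictly between $0$ and $\e$.

We apply Lemma \ref{rare} with $B=a\cup b$, $r=1$, $\eta=(s,u,u')$,
$\zeta=(s,u)$ and $\zeta'=(s,u')$. A point $x$ is marked if
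$\Phi(s,u,v_x)\neq\Phi(s,u',v_x)$. For $\varphi$ we take the conjunction of
the first $j$ sentences of $T$, and we let $\e$ be given by the lemma. By
Lemma \ref{dirac} we obtain finite structures $V_j,V_j'$ on the same set such
that
\begin{itemize}
\item both satisfy the first $j$ sentences of $T$,
\item they agree outside $b$,
\item $\kappa_{V_j}(a,b,x)\neq\kappa_{V'_j}(a,b,x)$ for exactly one point $x$.
\end{itemize}
Let $\mathbf V,\mathbf V'$ be their ultraproducts along a nonprincipal
ultrafilter. By \L o\'s's Theorem these are models of $T$ on the same set,
they agree outside $b$, and $\kappa$ differs at exactly one point. This
contradicts Lemma \ref{rigid}.

So the profile of every tuple is almost surely an atom. Given $s$, disjoint
tuples have independent profiles. Hence $M_\infty$ satisfies the sentence
$\varphi$ which says that, over every $a$, every $b$ has a twin disjoint from
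$b$. We write $\varphi$ with the quantifier-free formula for twins. It
belongs to $T$.

Suppose now that with probability $\alpha>0$ the measure $\mu_s$ has
infinitely many atoms. On this event, let $u'$ be a copy of $u$ conditioned
on its profile being an atom of $\mu_s$ of mass less than $\e$. Otherwise let
$u'$ be an independent copy of $u$. Apply Lemma \ref{rare} with $B=a$,
$\eta=(s,u')$ and $\zeta=\zeta'=s$, marking the tuples $b$ whose profile is
$\Phi(s,u',\cdot)$. For small $\e$, with positive probability some finite
sample satisfies $\varphi$ and contains a marked tuple but no two disjoint
ones. This is impossible, since a twin of a marked tuple is marked.

The second statement now holds in $M_\infty$, hence in every model of $T$.
\qed

\section{The proofs of Theorems \ref{simple} and \ref{binary}}
\subsection{The proof of Theorem \ref{simple}}
Let $\psi(x,c)$ have infinitely many solutions and let $c=c_1,c_2,\dots$ be
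indiscernible. Write $c_i=(a,b_i)$, where $a$ consists of the coordinates
which do not depend on $i$. By indiscernibility the $b_i$ are pairwise
disjoint, and we may assume that they are nonempty. By Proposition
\ref{finite} two of them are twins over $a$. Hence all of them are.

Fix $m$, choose a solution $x$ of $\psi(x,c_1)$ outside $c_1,\dots,c_m$, and
let $q=\tp(a,b_1,x)$. Then $\tp(a,b_i,x)\sim q$ for $i\leq m$. For
$i=2,\dots,m$ in turn, use the definition of $\preceq$ with $C$ the union of
the $b_l$, $l\leq m$, $l\neq i$. This replaces $x$ by a point for which the
$i$-th type is $q$ and the other types are unchanged. The last point
satisfies $\psi(x,c_i)$ for all $i\leq m$. So $\psi(x,c)$ does not divide.

Thus a $1$-type can divide only by being algebraic. This means that $T$ is
supersimple of $SU$-rank one. \qed

\subsection{The proof of Theorem \ref{binary}}
Only one direction needs a proof. Let $T$ be generated by a sampling and let
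$M$ be its countable model. Take $a$ empty and $b$ a single point. The
language is binary, so $q\preceq q'$ means that $q$ and $q'$ have the same
$1$-types and that changing the type of one pair from $q$ to $q'$, in any
finite substructure of $M$, gives a structure which embeds in $M$. This
condition is preserved if we reverse the pairs. Hence $\kappa(b,x)$
determines $\kappa(x,b)$.

Let $W_1,\dots,W_m$ be the twin classes. They correspond to atoms of
positive mass, so they are infinite. By changing one point at a time we see
that $\kappa$ has a constant value $Q_{ij}\subseteq Q$ on the pairs of
distinct points in $W_i\times W_j$. Consider the block model in which the
classes are uniform in $[m]$ and the types of the pairs are uniform in the
sets $Q_{ij}$.

Every finite outcome of this model is realized in $M$ by points of the
prescribed classes. Indeed, start with any distinct points of these classes
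and correct the pairs one by one, using $\preceq$. At each step put into $C$
the points outside the pair, and a new twin of the point being moved. Then
the other types and the classes do not change. In particular, the samples
satisfy the universal axioms.

Take an outcome on $k$ points, realized in this way, and a one-point
extension allowed by $T$. The extension is realized in $M$ by a point of
some class $W_j$, so its new pair types belong to the corresponding sets
$Q_{ij}$. Therefore, given the outcome, the other points of the sample
realize the extension independently, with probability at least some
$c_k>0$. An extension axiom over $k$ points thus fails in the $n$-point
sample with probability at most $n^k(1-c_k)^{n-k}$. The Borel--Cantelli
Lemma finishes the proof. \qed

\section{The proof of Theorem \ref{hyper}}\label{sechyper}
\subsection{Uncovered triples}
Suppose that the vertices $x,b,c$ of some $F\in\cF$ lie in no common edge.
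Let $a$ list the other vertices. Form a hypergraph on
$a\cup\{b_i,c_i:i\geq1\}$ in which $(a,b_i,c_j)$ spans a copy of $F-x$ for all
$i\neq j$, and which has no other edges. A set in which every pair is covered
by an edge lies inside one of these copies. So the hypergraph is $\cF$-free,
and $(a,b_i,c_i)$ is an indiscernible sequence in a model of $T_\cF$.

Let $\psi(y,a,b_i,c_i)$ say that $y$ is a new vertex which forms with
$a,b_i,c_i$ all the edges that $x$ forms with $a,b,c$ in $F$. Deleting from
$F$ the edges through $\{b,c\}$ gives an $\cF$-free hypergraph, so this
formula has infinitely many solutions. A common solution $y$ for $i\neq j$
would give a copy of $F$ on $a,b_i,c_j,y$. Hence the formula divides, and by
Theorem \ref{simple} no sampling generates $T_\cF$.

From now on we assume that all triples are covered. If $r=2$ this means that
$\cF$ is empty, and the uniform random graph works. So let $r\geq3$.

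\subsection{Programs}
Fix $m_0$ large in terms of $r$. A {\it configuration} is a set of vertices
with the following data. Every vertex $y$ has a {\it level} $m(y)\geq m_0$
and a {\it program}, which is a string of $2^{m(y)}$ bits. There is a
tournament on the vertices. Every ordered pair of distinct vertices has a
{\it label} $\ell(y,z)\in[m(y)]$.

A {\it fact of level} $m$ is a statement about variables $y_1,\dots,y_m$ of
one of the forms
\begin{itemize}
\item $y_i$ beats $y_j$,
\item $m(y_i)=v$,
\item $\ell(y_i,y_j)=v$,
\item the program of $y_i$ has a $t$-th bit, and this bit is $v$,
\end{itemize}
where $v,t\leq2^{m+1}$. A fact involves at most two variables, and it can be
coded in a block of $10m$ bits. In a program of level $m$ we reserve, for each
$(r-1)$-set $I\subseteq[m]$, one {\it flag} bit and $m^{r+2}$ blocks. Their
positions depend only on $m$ and $I$, and there is enough room since
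$m\geq m_0$. The blocks at $I$ are read as facts about $(y_i)_{i\in I}$. A block
which does not code such a fact is ignored.

An $r$-set $e$ of a configuration is an {\it edge} if the following hold.
\begin{itemize}
\item[(i)] The tournament is transitive on $e$. Let $u$ be its source.
\item[(ii)] The labels $\ell(u,y)$, $y\in e\setminus\{u\}$, are distinct. Let
$I$ be the set of these labels.
\item[(iii)] In the program of $u$ the flag at $I$ is $1$, and all the facts
at $I$ are true when $y_i$ is the vertex of $e$ with label $i$.
\end{itemize}
A program is {\it safe} if no configuration contains a copy of a member of
$\cF$ in which a vertex with this program beats all the other vertices of the
copy. The zero program of each level is safe.

A configuration with safe programs only is $\cF$-free. Indeed, in a copy of a
member of $\cF$ each triple lies in an edge. So by (i) the tournament is
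transitive on the copy, and some vertex beats all the others.

\begin{lemma}\label{program}
Let $A=\{a_1,\dots,a_k\}$ be a configuration with levels at most $m+1$, where
$m\geq\max(k,m_0)$. Let $H$ be a family of $(r-1)$-subsets of $[k]$ such that
adding to $A$ a vertex with link $H$ gives an $\cF$-free hypergraph. Then there
is a safe program of level $m$ with the following property. Any vertex $w$
which has this program, beats all of $A$ and satisfies $\ell(w,a_i)=i$ for all
$i$, has link $H$ on $A$.
\end{lemma}
\proof
We collect a set $\Sigma$ of facts which are true for $y_i=a_i$. First take
all the levels, labels and directions in $A$. Then consider each non-edge
$e\subseteq A$ which satisfies (i) and (ii), with source $u$ and label set $I$.
If the flag of $u$ at $I$ is $0$, record this bit. Otherwise choose a block of
$u$ at $I$ whose fact is false on $e$, and record all the bits of this block.
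If the false fact concerns a bit of some $a_j\in e$ and this bit exists, record
its true value as well.

The programs in $A$ have at most $2^{m+1}$ bits, so all these are facts of
level $m$. Their number is at most $3m^2+m^r(10m+11)\leq m^{r+2}$. They have
the following property.

\vskip 0.1in
\noindent
$(*)$ Let $J\subseteq[k]$ and let $(y_j)_{j\in J}$ be distinct vertices of any
configuration, satisfying all the facts of $\Sigma$ whose variables are in $J$.
Then $y_j\mapsto a_j$ maps edges to edges.
\vskip 0.1in

\noindent
To see this, take a non-edge among the $a_j$, $j\in J$. The $y_j$ have the same
levels, labels and directions, so a failure of (i) or (ii) is inherited. So is
a zero flag. In the remaining case the source among the $y_j$ has the same
chosen block as $u$, and its fact is again false. This is clear for the first
three forms. A fact about a bit is false either because the level is too small
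for the bit to exist, or because of the recorded value.

Now define the program. For $I\in H$ set the flag to $1$ and list the facts of
$\Sigma$ whose variables are in $I$, filling the unused blocks with a string
which codes no fact. Set the other flags to $0$. The statement about the link
is immediate.

Suppose that a vertex $w$ with this program beats all the other vertices in a
copy of some $F\in\cF$. Any two of the other vertices lie in an edge together
with $w$, and $w$ is the source of this edge. Hence the labels $\ell(w,y)$ of
the other vertices $y$ are distinct and form a set $J\subseteq[k]$. For the
same reason they satisfy all the facts of $\Sigma$ with variables in $J$, since
a fact involves at most two variables. The edges through $w$ correspond to
members of $H$, and by $(*)$ the other edges correspond to edges of $A$. So the
extension of $A$ contains a copy of $F$. This contradiction shows that the
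program is safe. \qed

\subsection{The sampling}
Give each point of $\N$ the level $m$ with probability $p_m$, and a uniformly
chosen safe program of that level. Choose the directions and the labels
uniformly and independently. The resulting hypergraph is a sampling, and it is
$\cF$-free.

Condition on the data inside a set $A$ of at most $m$ points, with levels at
most $m+1$. By Lemma \ref{program}, the other points realize a given
$\cF$-free extension of $A$ independently, each with probability at least
$$q_m=p_m2^{-2^m}(2m)^{-m}\,.$$
Choose $n(m,p_m)>m$ so large that
$$\sum_{n\geq n(m,p_m)}(n+1)^m\,2^{m^r}(1-q_m)^{n-m}\leq2^{-m}\,,$$
and take $p_m$ and $n_m$ from Lemma \ref{levels}. With probability one the
following holds for all large $m$ and all $n_m\leq n\leq n_{m+1}$. The levels in
$[n]$ are at most $m+1$, and every $\cF$-free one-point extension of at most
$m$ points of $[n]$ is realized in $[n]$. Thus the sampling strongly generates
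$T_\cF$. \qed

\section{Ultralimits and the extension property}
Let $X$ be a nonempty pseudometric space of diameter at most one. For
$a\in X^k$, with repetitions allowed, and $f\in[0,1]^k$ put
$$\Delta(a,f)=\max_{i,l}\max\{0,\ f_i-f_l-d(a_i,a_l),\ d(a_i,a_l)-f_i-f_l\}\,.$$
If $\Delta(a,f)=0$, then $f$ is a {\it Kat\v etov function} on $a$. Let
$$E_k(X)=\sup_{\Delta(a,f)=0}\ \inf_{w\in X}\ \max_i|d(w,a_i)-f_i|\,.$$
Clearly $E_k\leq E_{k+1}$. We use the standard characterization of $\U$ by the
approximate extension property (see \cite{Me}, \cite{Us}): up to isometry, it
is the only complete separable metric space of diameter at most one for which
all the $E_k$ vanish.

\begin{lemma}\label{ultra}
If $X,Y$ are subsets of a metric space at Hausdorff distance less than
$\delta$, then $E_k(X)\leq E_k(Y)+4\delta$. Each $E_k$ is a uniform limit of
sentences. A sequence of finite spaces $X_n$ converges elementarily to $\U$ if
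and only if $E_k(X_n)\to0$ for all $k$.
\end{lemma}
\proof
For any $a$ and $f$ the function
$$g_i=\min\{1,\ \min_l(f_l+\Delta(a,f)+d(a_l,a_i))\}$$
is Kat\v etov on $a$, and $f_i\leq g_i\leq f_i+\Delta(a,f)$. Hence
\begin{equation}\label{defect}
E_k(X)=\sup_{f\in[0,1]^k}\ \sup_{a\in X^k}
\Bigl(\inf_w\max_i|d(w,a_i)-f_i|-\Delta(a,f)\Bigr)\,.
\end{equation}
Moving all the points by less than $\delta$ changes each of the two terms by at
most $2\delta$. This is the first statement. Restricting $f$ to finite nets in
(\ref{defect}) gives the second one, and with it the ``only if'' part.

Suppose that $E_k(X_n)\to0$ for all $k$. Let $\omega$ be a nonprincipal
ultrafilter and let $\mathbf X$ be the metric ultralimit of the $X_n$. We use
the \L o\'s and L\"owenheim--Skolem theorems of continuous logic \cite{BBHU}.
All the $E_k$ vanish on $\mathbf X$, hence on a complete separable elementary
substructure of it. This substructure is $\U$. So
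$\lim_\omega\sigma(X_n)=\sigma(\mathbf X)=\sigma(\U)$ for every sentence
$\sigma$. Since $\omega$ was arbitrary, $\sigma(X_n)\to\sigma(\U)$. \qed

\begin{example}\label{outlier}
Let $\mu_0$ be a probability measure of full support on $\U$. There are
infinitely many points at mutual distance $1$, and the open balls of radius
$1/2$ around them are disjoint. Choose distinct points $z_1,z_2,\dots$ among
them so that the ball around $z_j$ has measure at most $4^{-j}$. Let
$\mu=\frac12\mu_0+\sum_j2^{-j-1}\delta_{z_j}$ and $n=2^{j+1}$. With probability
tending to $1-1/e$, the sample $X_n$ contains $z_j$ and no other point of its
ball. Then $E_1(X_n)\geq1/4$. So the samples of $(\U,\mu)$ do not converge to
$\U$, even in probability.
\end{example}

\section{Compact subsets of the Urysohn sphere}
The goal of this section is the following proposition.

\begin{proposition}\label{family}
There is an increasing family $(K_t)_{t\geq1}$ of nonempty compact subsets of
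$\U$, continuous in the Hausdorff distance, such that $\bigcup_tK_t$ is dense
and $\lim_{t\to\infty}E_k(K_t)=0$ for every $k$.
\end{proposition}

\subsection{Contractions}
A {\it rule of level} $m\geq2$ is a vector
$f\in\{\frac1m,\frac2m,\dots,\frac{m+1}m\}^m$. List the rules as
$f^1,f^2,\dots$, with nondecreasing levels $m_1,m_2,\dots$, so that each rule of
level $m$ occurs exactly $m(m+1)^{m+1}+1$ times.

An {\it address} is a sequence $p=(j_1,i_1,\dots,j_r,i_r,j)$ of positive
integers with $r\geq0$ and $i_s\leq m_{j_s}$. It has $r$ {\it steps}, its
{\it end} is $j$, and its {\it weight} is $\sum_{s=1}^rf^{j_s}_{i_s}$. Let
$\Omega$ be the set of finitely supported $[0,1]$-valued functions on the
addresses, with the supremum norm. Define $S_j:\Omega^{m_j}\to\Omega$ by
$$S_j(a)(j)=1\,,\qquad S_j(a)(j,i,p)=\Bigl(1-\frac1{m_j}\Bigr)a_i(p)\,,$$
and let $S_j(a)$ vanish at the addresses which do not begin with $j$. Then
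\begin{equation}\label{contr}
\|S_j(a)-S_j(b)\|=\Bigl(1-\frac1{m_j}\Bigr)\max_i\|a_i-b_i\|
\geq\max_i\|a_i-b_i\|-\frac1{m_j}\,,
\end{equation}
and $\|S_j(a)-S_{j'}(b)\|=1$ if $j\neq j'$.

For real $t\geq1$, let $\Omega_t$ be the smallest set which contains $0$ and is
closed under the maps $a\mapsto\lambda S_j(a)$, where $j\leq t$ and
$0\leq\lambda\leq\min(1,t-j)$. These sets increase with $t$.

\begin{lemma}\label{compact}
In the norm, $\Omega_t$ is totally bounded and depends continuously on $t$.
\end{lemma}
\proof
Fix $t'$ and let $\theta<1$ be the largest of the numbers $1-1/m_j$, $j\leq t'$.
Let $t\leq t'$. The elements of $\Omega_t$ obtained from $0$ by expressions of
depth at most $h$ form a compact set. By (\ref{contr}) and induction on $h$,
this set is $\theta^h$-dense in $\Omega_t$.

Let $\delta=\sup_{x\in\Omega_{t'}}\dist(x,\Omega_t)$ and take
$x=\lambda S_j(a)\in\Omega_{t'}$. If $j>t$, then $\|x\|\leq t'-t$. Otherwise
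replace $\lambda$ by $\min(\lambda,t-j)$ and approximate the $a_i$ from
$\Omega_t$. We get $\delta\leq t'-t+\theta\delta$, that is,
$\delta\leq(t'-t)/(1-\theta)$. \qed

\subsection{The metric}
We define decreasing pseudometrics $d_n$ on $\Omega$, starting from
$d_0(x,y)=\|x-y\|$. A pair $(j,a)$ is {\it active at stage} $n\geq1$ if
\begin{equation}\label{active}
d_{n-1}(a_i,a_l)<f^j_i+f^j_l-\frac1{m_j}\qquad\mbox{for all }i,l\leq m_j\,.
\end{equation}
In this case we join $S_j(a)$ to each $a_i$ by a {\it link} of length $f^j_i$.
A {\it path} consists of links, used in either direction, and {\it jumps}
between arbitrary points $x,y$, of length $\|x-y\|$. Let $d_n$ be the infimal
length of the paths whose links are active at stage $n$.

By induction the active sets increase and the $d_n$ decrease. The {\it stage}
of a link is the first stage at which it is active. Let $d=\lim d_n$. This is
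the path pseudometric of all the links, and $d\leq d_0\leq1$. If the
inequalities (\ref{active}) hold for $d$, then $(j,a)$ is active at some stage.

Merging jumps and inserting trivial ones, we may assume that jumps and links
alternate along a path, with a jump at both ends. A link is used
{\it downwards} if we go from $S_j(a)$ to $a_i$, and {\it upwards} otherwise.

\begin{lemma}\label{peak}
Any path of length less than one can be replaced by a path with the same
endpoints and no greater length, in which all the downward links precede all
the upward ones.
\end{lemma}
\proof
If the path is not of this form, it contains a segment
$b_i,\ S_j(b),\ S_{j'}(b'),\ b'_l$ made of an upward link, a jump and a
downward link. The jump is shorter than one, so $j=j'$. Let $n$ be the stage of
the upward link. By (\ref{active}) there is a path from $b_i$ to $b_l$ of length
less than $f^j_i+f^j_l-1/m_j$ whose links have stages below $n$. Continue it by
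the jump from $b_l$ to $b'_l$. By (\ref{contr}) the new path is shorter than the
segment, and we substitute it.

List the numbers of links of each stage, starting with the highest stage of the
original path. Each substitution makes this list lexicographically smaller. So
the process stops. \qed

\begin{lemma}\label{extension}
If $m_{\lfloor t\rfloor}=m+1\geq3$, then $E_m(\Omega_t,d)\leq2/m$.
\end{lemma}
\proof
Let $a\in\Omega_t^m$ and let $g$ be a Kat\v etov function on $a$. Let $f_i$ be
the least multiple of $1/m$ with $f_i\geq g_i+1/m$. Then $f$ is a rule of level
$m$ and $f_i\leq g_i+2/m$.

The elements of $\Omega_t$ are built from rules of level at most $m+1$. So the
support of such an element contains at most $(m+1)^r$ addresses with $r$ steps,
and those of weight less than one have $r\leq m$. Altogether, the supports of
$a_1,\dots,a_m$ contain at most $m(m+1)^{m+1}$ addresses of weight less than
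one. Hence there is an index $j$ with $f^j=f$ which is not the end of any of
them.

Since $j\leq t-1$, the point $w=S_j(a)$ is in $\Omega_t$. We have
$d(a_i,a_l)\leq g_i+g_l<f_i+f_l-1/m$. Thus $(j,a)$ is active, and
$d(w,a_l)\leq f_l\leq g_l+2/m$ for all $l$.

It remains to show that $d(w,a_l)\geq g_l$. If not, there is a path from $w$ to
$a_l$ of length less than $g_l\leq1$, of the form given by Lemma \ref{peak}.

Suppose that it has a downward link. Then its first link is downward. The first
jump is shorter than one, so it leads to a point $S_j(b)$ with the same $j$, and
the link leads to some $b_i$. By (\ref{contr}) the length of the path is at
least
$$\|a_i-b_i\|-\frac1m+f_i+d(b_i,a_l)\geq g_i+d(a_i,a_l)\geq g_l\,,$$
a contradiction.

So all the links are upward. We claim that if $x$ is reached after length $L$,
then $x(p)\geq1-L$ for some address $p$ with end $j$ and weight at most $L$. At
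the start take $p=(j)$. A jump lowers the value at $p$ by at most its length. At
an upward link from $b_i$ to $S_{j'}(b)$, replace $p$ by $(j',i,p)$. The weight
grows by the length $f^{j'}_i$ of the link, and the value drops by at most
$1/m_{j'}\leq f^{j'}_i$. This proves the claim. At the end of the path we get an
address in the support of $a_l$ with end $j$ and weight less than one. This
contradicts the choice of $j$. \qed

\vskip 0.2in
\noindent
Now we prove Proposition \ref{family}. The space $(\bigcup_t\Omega_t,d)$ is
separable by Lemma \ref{compact}, and all the $E_k$ vanish on it by Lemma
\ref{extension}. By Lemma \ref{ultra} they also vanish on the completion of its
metric quotient, which is therefore $\U$. Let $K_t$ be the closure of the image
of $\Omega_t$. Since $d\leq d_0$, Lemma \ref{compact} shows that the $K_t$ are
compact and depend continuously on $t$. Finally, $E_k(K_t)\to0$ by Lemma
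\ref{extension}. \qed

\section{The proof of Theorem \ref{urysohn}}
\subsection{Changing the measure}
We show that (c) implies (a). It is enough to change the measure $\pi_*\mu$ and
pull back the density by $\pi$. So let $\mu$ be a measure of full support on
$\U$, and let $0<\delta<1$.

By Proposition \ref{family} we can choose $t_m\uparrow\infty$ s\-o slowly that
the Hausdorff distance of $L_m=K_{t_m}$ and $L_{m+1}$ tends to zero. The
functions $\dist(\cdot,L_m)$ decrease to zero pointwise. Hence there are positive
numbers $\e_m\to0$ such that the open $\e_m$-neighbourhood $N_m$ of $L_m$
satisfies $\mu(N_m)\to1$.

For $m\geq1$ cover $L_m$ by finitely many open $\e_m$-balls with centres in
$L_m$. They have positive measure. Choose a compact set $C_m\subseteq N_m$ such
that $\mu(N_m\setminus C_m)$ is less than $1/m$ and less than the measure of each
of these balls. Let $C_0$ be any compact set of measure greater than $1-\delta$.
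Then
\begin{equation}\label{close}
\sup\{\dist(x,L_m):x\in C_0\cup\dots\cup C_m\}\to0\,.
\end{equation}
Indeed, for fixed $J$ the convergence is uniform on the compact set
$C_0\cup\dots\cup C_J$, and on the other sets the distance is at most
$\sup_{j>J}\e_j$.

Let
$$\nu=\sum_{m\geq0}p_m\,\mu(\,\cdot\mid C_m)\,.$$
Thus a sample point first gets a level $m$ and is then drawn from $C_m$. Choose
$n(m,p_m)$ so that, with probability at least $1-2^{-m}$, the points of level $m$
among the first $n(m,p_m)$ meet each of the balls chosen for $L_m$. Take $p_m$
and $n_m$ from Lemma \ref{levels}, with $m_0=0$. Since $\mu(C_m)\to1$, the
measure $\nu$ is equivalent to $\mu$. Their total variation distance is at most
$2\delta$.

Almost surely, for all large $m$ and all $n_m\leq n\leq n_{m+1}$, the sample
$X_n$ lies in $C_0\cup\dots\cup C_{m+1}$ and comes within $2\e_m$ of every point
of $L_m$. By (\ref{close}), the Hausdorff distance of $X_n$ and $L_m$ tends to
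zero. As $E_k(L_m)\to0$, Lemma \ref{ultra} shows that $X_n$ converges
elementarily to $\U$. This proves (a), together with the last assertion of the
theorem.

\subsection{The distances are deterministic}
Clearly (a) implies (b). Assume (b). Condition (c) depends only on the
equivalence class of the measure, so we may suppose that $\nu=\mu$. By Lemma
\ref{ultra}, $E_k(X_n)\to0$ in probability, hence almost surely along a
subsequence. So with probability one all the $E_k$ vanish on the infinite sample
$(\N,d)$.

As in \cite{El}, let $\downarrow\!d^*$ and $\uparrow\!d^*$ be the least and the
greatest point of the support of $d^*$. The triangle inequality is a closed
condition. Therefore, for almost all $x,y,z$,
$$\uparrow\!d^*(x,y)\leq\ \downarrow\!d^*(x,z)+\downarrow\!d^*(z,y)\,.$$
For $0<\e<1/2$, the constant $d(1,2)/2+\e$ is a Kat\v etov function on the
points $1,2$. Realize it with error less than $\e$ by a point $l$. Then
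$l\neq1,2$, and
$$\uparrow\!d^*(x_1,x_2)\leq d(1,l)+d(l,2)\leq d(1,2)+4\e\,.$$
So $d(1,2)=\ \uparrow\!d^*(x_1,x_2)$ almost surely. This means that
$d^*=\delta_\rho$ almost everywhere, where $\rho=\ \uparrow\!d^*$.

Call a sequence in $X$ {\it typical} if $\rho$ defines a pseudometric on its
terms for which all the $E_k$ vanish. Almost all sequences are typical. In a
typical sequence every term has other terms arbitrarily close to it. It follows
that almost every $x$ satisfies
\begin{equation}\label{balls}
\mu\{y:\rho(x,y)<\e\}>0\qquad\mbox{for all }\e>0\,.
\end{equation}
By Fubini's Theorem we can fix a typical sequence $(x_i)$, all of whose terms
satisfy (\ref{balls}), such that $(x,x_1,x_2,\dots)$ and $(x,y,x_1,x_2,\dots)$ are
typical for almost all $x$ and almost all pairs $(x,y)$. The completion of
$(\{x_i\},\rho)$ is $\U$. For almost all $x$ we have $\inf_i\rho(x,x_i)=0$. So
there is a unique point $\pi x\in\U$ with $d(\pi x,x_i)=\rho(x,x_i)$ for all $i$.
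The map $\pi$ is measurable, and by the triangle inequality
$d(\pi x,\pi y)=\rho(x,y)$ almost everywhere. By (\ref{balls}) the support of
$\pi_*\mu$ contains the dense set $\{x_i\}$. Hence (c) holds. \qed

\end{document}
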